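\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypotheses}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\uu}{{\bm u}}
\newcommand{\f}{{\bm f}}
\newcommand{\om}{{\bm\omega}}
\newcommand{\T}{{\bm T}}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\B}{\bm{\mathcal B}}
\newcommand{\gq}{\nabla_{\!Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of a generation theorem for elliptic systems]
{A short proof of a generation theorem for elliptic systems with unbounded
coefficients in $L^p$ spaces}
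\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elliptic systems, unbounded coefficients, analytic semigroups,
domain characterization}
\subjclass[2020]{35J47, 35K45, 47D06}

\begin{abstract}
Angiuli, Lorenzi, Mangino and Rhandi proved that certain elliptic systems with
unbounded coefficients and first-order coupling generate consistent analytic
contraction semigroups in $L^p(\Rd;\C^m)$, $1<p<\infty$, and they determined the
domain. We give a short proof based on one weighted energy inequality. The
gradient interpolation needed for $p>2$ is proved as well, by integration by
parts. The two smallness conditions of the original theorem are replaced by a
single weaker one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{op}
\A\uu=\dv(Q\nabla\uu)+\sum_{i=1}^dB^iD_i\uu-V\uu=:\A_0\uu+\B\uu-V\uu,
\end{equation}
where $\uu:\Rd\to\C^m$, the diffusion $\A_0$ acts on each component separately,
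and the matrix-valued coefficients $Q$, $B^i$ and $V$ may all be unbounded. The
question is whether $\A$ generates an analytic semigroup in $L^p(\Rd;\C^m)$ when
it is defined on the intersection of the domains of $\A_0$ and $V$.

For a single equation with a dominating potential, this was answered in
\cite{MPRS,MPPS}. Systems with bounded diffusion were treated in
\cite{HLPRS,KLMR} by means of a noncommutative Dore--Venni theorem. The result
for \eqref{op} is due to Angiuli, Lorenzi, Mangino and Rhandi
\cite[Theorem 3.4]{ALMR}. They first show, by duality and the regularity of
distributional solutions, that test functions are a core for $\A_0-V$. They then
derive a sectoriality estimate and a weighted estimate, each leading to one
constrained optimization problem for $p<2$ and another for $p\ge2$. The drift is
added by the method of continuity, using interpolation inequalities from
\cite{MPPS}. Consistency comes from the Trotter formula and a second continuity
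argument. The later paper \cite{ALM}, on second-order coupling, also proceeds
through cores and distributional solutions.

Our proof rests on two observations. First, write $\uu=w\om$, where $w$ is the
(regularized) modulus of $\uu$. After an integration by parts, the drift
contributes no derivative of $\uu$ other than that of $\om$, while the gradient
of a scalar weight is paired only with that of $w$. Completing two squares then
gives an energy inequality for all $p$ and a general weight
(Lemma \ref{energy}). Three choices of the weight yield sectoriality, uniqueness
and the bound on $V\uu$. Second, the resulting estimates are local, so they apply
directly to the maximal domain and to solutions of Dirichlet problems in balls.
The resolvent is the limit of such solutions, and these do not depend on $p$. No
core theorem, adjoint operator, continuity method or product formula is needed.

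We use only the textbook facts (F1)--(F3) of Section \ref{sec2} and basic
functional analysis. In particular, we do not quote the interpolation
inequalities of \cite{MPPS}. For $p\le2$ the gradient bound follows at once from
the energy inequality. For $p>2$ it comes from Lemma \ref{interp}, whose proof
needs neither coverings nor singular integrals. Remark \ref{compare} checks that
our Theorem \ref{main} contains \cite[Theorem 3.4]{ALMR}.

Several ingredients are borrowed. The weight $v^{p-1}$ is that of
\cite{MPRS,MPPS,ALMR}. The regularized modulus, the use of $\psi$ to build
cut-offs, and the idea of integrating by parts the fraction $2/p$ of the drift
are taken from \cite{ALMR}; there the two remaining terms are estimated
separately, whereas we keep them together. Separating modulus and direction is
customary in the study of $L^p$-dissipativity (see \cite{CM}), and exhaustion by
bounded domains is a standard construction (see, e.g., \cite{AMP}). The passage
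from energy to gradient bounds for $p\le2$ is classical (see \cite{CD,MPPS}).
Lemma \ref{interp} combines the integral Bernstein method (see \cite{Lions}) with
the integration by parts against the $p$-Laplacian used in \cite{GP}.

\medskip
\noindent{\bf Notation.}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for Hermitian products and
Euclidean norms, also of matrices, and $\|\cdot\|_{p,S}$ for the $L^p$-norm over
$S$, omitting $S$ if $S=\Rd$. We set $\dv B=\sum_iD_iB^i$,
$\gq u=Q^{1/2}\nabla u$ and $|\gq\uu|^2=\sum_k|\gq u_k|^2$. The least eigenvalue
of $Q(x)$ is $\mu(x)$. For an open ball $\Omega$, we let
$W_p(\Omega)=W^{2,p}(\Omega;\C^m)\cap W^{1,p}_0(\Omega;\C^m)$. A \emph{cut-off}
is a function $\zeta\in C^1_c(\Rd)$ with $0\le\zeta\le1$ and $|\gq\zeta|\le1$.
The constant $C$ may change from line to line, but depends only on $d$, $m$, $p$
and the constants in the hypotheses.

\section{The diffusion part}\label{sec2}

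In this section $p\in(1,\infty)$, and $Q\in C^1(\Rd;\R^{d\times d})$ is symmetric
and positive definite at every point. We shall use the following facts.

\begin{enumerate}
\item[(F1)] For every ball $\Omega$, the map
$\A_0:W_p(\Omega)\to L^p(\Omega;\C^m)$ is an isomorphism
\cite[Theorem 9.15]{GT}. Moreover, the functions of class $C^2(\overline\Omega)$
vanishing on $\partial\Omega$ are dense in $W_p(\Omega)$ (take $Q=I$ and smooth
right-hand sides).
\item[(F2)] For balls $\Omega'\Subset\Omega$ there is a constant $c$ such that
$\|\uu\|_{W^{2,p}(\Omega')}\le c(\|\A_0\uu\|_{p,\Omega}+\|\uu\|_{p,\Omega})$ for
all $\uu\in W^{2,p}(\Omega;\C^m)$ \cite[Theorem 9.11]{GT}.
\item[(F3)] Let $A$ be a densely defined operator in a complex Banach space.
Suppose that, for some $\phi\in(0,\pi/2)$, the sector
$\Sigma_\phi=\{\lambda\ne0:|\arg\lambda|<\phi\}$ lies in the resolvent set, and
that $\|\lambda R(\lambda,A)\|\le1$ there. Then $e^{i\alpha}A$ generates a
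contraction semigroup for $|\alpha|<\phi$. Hence $A$ generates an analytic
$C_0$-semigroup $T(t)$, contractive in a sector, and
$T(t)f=\lim_n[\frac ntR(\frac nt,A)]^nf$
\cite[Theorems II.3.5 and II.4.6, Corollary III.5.5]{EN}.
\end{enumerate}

The next lemma is needed only when $p>2$.

\begin{lemma}\label{interp}
Let $p>2$ and let $v\in C^1(\Rd)$ satisfy $v\ge c_0>0$ and
\begin{equation}\label{slow}
|\gq v|\le Lv^{3/2},\qquad |Q|^{1/2}|\nabla Q|\le L\mu\sqrt v
\end{equation}
for some constant $L$. If $\zeta$ is a cut-off with support $S$ and
$\uu\in W^{2,p}_{\rm loc}(\Rd;\C^m)$, then $g=\zeta\sqrt v\,|\gq\uu|$ satisfies
\begin{equation}\label{interp-est}
\|g\|_p^2\le C\|v\uu\|_{p,S}\big(\|\zeta\A_0\uu\|_p+\|g\|_p\big).
\end{equation}
\end{lemma}

\begin{proof}
By summing over the real and imaginary parts of the components, and by density,
it is enough to consider a smooth real scalar function $u$. Set $N=|\gq u|$,
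$H=Q^{1/2}(D^2u)Q^{1/2}$ and
\[
X=Q\nabla u,\qquad Y=\zeta^pv^{p/2}N^{p-2}X,\qquad Z=\zeta^2v^{-1}Y.
\]
Since $p>2$, the fields $Y$ and $Z$ are of class $C^1_c$, and they vanish with
their first derivatives outside $G=\{g>0\}$. Writing $DX=(D_jX_i)_{i,j}$ for the
Jacobian matrix, we therefore have
\begin{equation}\label{parts}
\int_G\tr(DX\,DZ)\,dx=\int_G\dv X\,\dv Z\,dx,\qquad
\int_Gg^p\,dx=-\int_Gu\dv Y\,dx.
\end{equation}
The first identity follows by mollifying $X$ and integrating by parts twice. The
second holds because $\langle Y,\nabla u\rangle=g^p$.

On $G$ put $\sigma=\sqrt v/\zeta$, $\rho=\zeta^4g^{p-2}$ and $\nu=\gq u/N$, so
that $Z=\rho X$ and $Y=\sigma^2\rho X$. For a vector field $F$ let
$JF=Q^{-1/2}(DF)Q^{1/2}$. This conjugation preserves traces, and
$J(fX)=fJX+N\nu(\gq f)^T$ for scalar $f$. Let $O(a)$ denote any quantity of norm
at most $Ca$. Differentiating $X$ and $N^2=\langle Q\nabla u,\nabla u\rangle$, and
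using $|\nabla u|\le\mu^{-1/2}N$ and $\mu^{-1}|Q|^{1/2}|\nabla Q|\le L\sigma$, we
find
\[
JX=H+O(\sigma N),\qquad \gq N=H\nu+O(\sigma N).
\]
Since $\gq\log\zeta$ and $\gq\log v$ are $O(\sigma)$, both $\rho^{-1}JZ$ and
$(\sigma^2\rho)^{-1}JY$ are of the form
\[
H+(p-2)\nu(H\nu)^T+O(\sigma N).
\]
As $H$ is symmetric, it follows that
\begin{gather*}
\tr(DX\,DZ)=\tr(JX\,JZ)
=\rho\big(|H|^2+(p-2)|H\nu|^2+O(\sigma N|H|+\sigma^2N^2)\big),\\
|\dv Z|+\sigma^{-2}|\dv Y|\le C\rho(|H|+\sigma N).
\end{gather*}

Write $[f]^2=\int_G|f|^2\rho\,dx$. Then $[\sigma N]^2=\|g\|_p^p$, and H\"older's
inequality gives
\begin{equation}\label{holder}
[f]\le\|g\|_p^{(p-2)/2}\|\zeta^2f\|_{p,G}.
\end{equation}
The first identity in \eqref{parts} and Young's inequality yield
$[H]\le C([\dv X]+[\sigma N])$. The second then yields
\[
\|g\|_p^p\le C[\sigma^2u]\big([H]+[\sigma N]\big)
\le C[\sigma^2u]\big([\dv X]+[\sigma N]\big).
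\]
Now \eqref{interp-est} follows from \eqref{holder}, because $\zeta^2\sigma^2=v$,
$\zeta^2\sigma N=g$ and $\zeta^2\le\zeta$.
\end{proof}

\section{The coupled operator}\label{sec3}

We now fix $p\in(1,\infty)$ and impose the following conditions on the
coefficients in \eqref{op}. All inequalities are meant to hold on $\Rd$.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm(i)]
\item $Q$ and $B^1,\dots,B^d$ are real, symmetric and of class $C^1$, $Q$ is
positive definite at every point, and $V$ is real and measurable;
\item there are $v\in C^1(\Rd)$ with $c_0:=\inf v>0$ and constants
$c_1,\theta,\beta\ge0$ such that, for all $\xi,\xi^1,\dots,\xi^d\in\R^m$,
\begin{gather}
\langle V\xi,\xi\rangle\ge v|\xi|^2,\qquad |V\xi|\le c_1v|\xi|,\qquad
\langle(\dv B)\xi,\xi\rangle\ge-\theta v|\xi|^2,\label{pot}\\
\bigg|\sum_{i=1}^dB^i\xi^i\bigg|^2
\le\beta^2v\sum_{i,j=1}^dq_{ij}\langle\xi^i,\xi^j\rangle;\label{drift}
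\end{gather}
\item $|\gq v|\le\gamma v^{3/2}+C_\gamma$ for some constants
$\gamma,C_\gamma\ge0$;
\item if $p>2$, then $|Q|^{1/2}|\nabla Q|\le c_2\mu\sqrt v$ for some constant
$c_2$;
\item $|\gq\psi|\le c_3\psi|\log\psi|$ for some constant $c_3$ and some positive
$\psi\in C^1(\Rd)$ which tends to $\infty$ at infinity.
\end{enumerate}
\end{hyp}

Splitting into real and imaginary parts extends (ii) to complex vectors, with
$\re\langle V\xi,\xi\rangle$ in place of $\langle V\xi,\xi\rangle$. In particular,
\begin{equation}\label{lower}
|\B\uu|\le\beta\sqrt v\,|\gq\uu|,\qquad |V\uu|\le c_1v|\uu|.
\end{equation}
By (v), the function $\varphi=\log\log(e+\psi)$ tends to $\infty$ at infinity and
$\gq\varphi$ is bounded. Take $\chi\in C^1_c(\R;[0,1])$ with $\chi=1$ on $[0,1]$,
and set $\zeta_n=\chi(\varphi/n)$. Then $\|\gq\zeta_n\|_\infty\to0$ and, given a
compact set $K$, the function $\zeta_n$ is a cut-off equal to $1$ on $K$ for all
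large $n$.

Let $\bm A_p$ be the operator $\A$ with domain $D_p$, where
\begin{align*}
D_p&=\{\uu\in W^{2,p}_{\rm loc}(\Rd;\C^m):\ \uu,\ \A_0\uu,\ V\uu\in L^p(\Rd;\C^m)\},\\
D_{p,\max}&=\{\uu\in W^{2,p}_{\rm loc}(\Rd;\C^m):\ \uu,\ \A\uu\in L^p(\Rd;\C^m)\}.
\end{align*}

\begin{theorem}\label{main}
Assume Hypotheses $\ref{hyp}$ and
\begin{equation}\label{cond}
\Lambda_p:=1-\frac\theta p-(p-1)\gamma\Big(\frac\beta p+\frac\gamma4\Big)
-\frac{(p-2)^2}{4p^2}\beta^2>0.
\end{equation}
Then $D_p=D_{p,\max}$, and $\bm A_p$ generates an analytic contraction semigroup
$\T_p(t)$ in $L^p(\Rd;\C^m)$. If the assumptions also hold for an exponent
$q\in(1,\infty)$, then $\T_p(t)$ and $\T_q(t)$ agree on
$L^p(\Rd;\C^m)\cap L^q(\Rd;\C^m)$.
\end{theorem}

\begin{remark}\label{compare}
Theorem \ref{main} contains \cite[Theorem 3.4]{ALMR}. Conditions (i), \eqref{pot}
and (v) are assumed there. So is (iii), with $|\gq v|$ replaced for $p>2$ by the
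larger quantity $|Q|^{1/2}|\nabla v|$. Condition (iv) is the case $y=x$ of their
assumption
\[
\sup_{|y-x|\le\ell(x)}|\nabla Q(y)|\le c_2\mu(x)\ell(x)^{-1},\qquad
\ell=|Q|^{1/2}v^{-1/2},
\]
and their further bound $|Q|\le c_2v$ is not needed. On the drift they require
\[
\sum_{h,k=1}^m\bigg|\sum_{i=1}^dB^i_{hk}\eta^k_i\bigg|
\le\kappa\sqrt v\sum_{k=1}^m\langle Q\eta^k,\eta^k\rangle^{1/2},
\qquad\eta^1,\dots,\eta^m\in\Rd.
\]
Taking $\eta^k_i=\xi^i_k$ and using the Cauchy--Schwarz inequality, we obtain
\eqref{drift} with $\beta=\kappa\sqrt m$. Finally, their two smallness conditions
read
\begin{equation}\label{old}
1-\frac\theta p-\frac{p-1}p\kappa m\gamma-R_p>0,
\end{equation}
where
\[
R_p=\begin{cases}
\frac1{4(p-1)}\big[(3-p)\gamma+\frac{2-p}p\kappa(\sqrt m+m)\big]^2,&p<2,\\[2mm]
\frac{p-1}4\gamma^2+\frac{p-2}{2p}\kappa\gamma(\sqrt m+m)
+\frac{p-2}{4p^2}\kappa^2m(m+p-2),&p\ge2.
\end{cases}
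\]
In both cases $R_p\ge\frac{p-1}4\gamma^2+\frac{(p-2)^2}{4p^2}\kappa^2m$; for $p<2$,
drop the mixed term and use $p-1<1<3-p$. Since also $\beta\le\kappa m$, condition
\eqref{old} implies \eqref{cond}.
\end{remark}

Condition \eqref{cond} enters the proof only through the following lemma. For
functions on a set $\Omega$ we write
\begin{align*}
I(\uu,\eta)&=-\int_{\Omega\cap\{\uu\ne0\}}\langle\A\uu,\uu\rangle|\uu|^{p-2}\eta^2\,dx,\\
E(\uu,\eta)&=\int_{\Omega\cap\{\uu\ne0\}}\big(|\gq\uu|^2+v|\uu|^2\big)|\uu|^{p-2}\eta^2\,dx.
\end{align*}

\begin{lemma}\label{energy}
Under the assumptions of Theorem $\ref{main}$, there are $\delta>0$ and $M>1$,
depending only on $p,\theta,\beta,\gamma,c_1$, with the following property. Let
$\Omega$ be a ball, let $\uu\in W_p(\Omega)$, and let $\eta\in C^1(\Rd)$ and
$h\in C(\Rd)$ be nonnegative functions such that
\begin{equation}\label{weight}
|\gq\eta|\le\tfrac{p-1}2\gamma\sqrt v\,\eta+h.
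\end{equation}
Then
\begin{gather}
\delta E(\uu,\eta)\le\re I(\uu,\eta)+M\int_\Omega h^2|\uu|^p\,dx,\label{en}\\
|I(\uu,1)|\le M\re I(\uu,1).\label{sect}
\end{gather}
If $\eta$ and $h$ have compact support, then \eqref{en} also holds for
$\Omega=\Rd$ and every $\uu\in W^{2,p}_{\rm loc}(\Rd;\C^m)$.
\end{lemma}

\begin{proof}
Suppose first that $\uu\in C^2(\overline\Omega;\C^m)$ vanishes on
$\partial\Omega$. For $\varepsilon>0$ set $w=(|\uu|^2+\varepsilon)^{1/2}$ and
$\om=\uu/w$, and let $I_\varepsilon$ be $I(\uu,\eta)$ with $w^{p-2}$ in place of
$|\uu|^{p-2}$. From $|\om|\le1$, $D_iw=\re\langle D_i\uu,\om\rangle$ and
$wD_i\om=D_i\uu-\om D_iw$ we get
\[
w^2|\gq\om|^2=|\gq\uu|^2-(2-|\om|^2)|\gq w|^2\le|\gq\uu|^2-|\gq w|^2.
\]
We may thus define
\[
r=\sqrt v\,w,\qquad s=|\gq w|,\qquad t=(|\gq\uu|^2-s^2)^{1/2}\ge w|\gq\om|.
\]
For the diffusion, an integration by parts gives
\[
-\re\int_\Omega\langle\A_0\uu,\uu\rangle w^{p-2}\eta^2dx
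=\int_\Omega w^{p-2}\big\{\eta^2\big(t^2+(p-1)s^2\big)
+2\eta w\langle\gq w,\gq\eta\rangle\big\}dx.
\]
For the drift, let $F_i=w^p\langle B^i\om,\om\rangle$. The product rule and the
symmetry of $B^i$ give
\[
w^{p-2}\re\langle\B\uu,\uu\rangle
=\frac1p\dv F+\frac{p-2}pw^p\re\langle\B\om,\om\rangle
-\frac1pw^{p-2}\langle(\dv B)\uu,\uu\rangle.
\]
The field $F$ vanishes on $\partial\Omega$, so
$\int_\Omega\eta^2\dv F\,dx=-2\int_\Omega\eta\langle F,\nabla\eta\rangle dx$.
Moreover, \eqref{drift} with $\xi^i=\om D_i\eta$ and with $\xi^i=D_i\om$ shows
that
\[
|\langle F,\nabla\eta\rangle|\le\beta rw^{p-1}|\gq\eta|,\qquad
w^p|\B\om|\le\beta rt\,w^{p-2}.
\]
Using also \eqref{pot} and $v|\uu|^2=r^2-\varepsilon v$, we arrive at
\begin{align*}
\re I_\varepsilon\ge\int_\Omega w^{p-2}\Big\{&\eta^2\Big(t^2+(p-1)s^2
-\frac{|p-2|}p\beta rt+\Big(1-\frac\theta p\Big)r^2-\varepsilon v\Big)\\
&-2\eta w|\gq\eta|\Big(s+\frac\beta pr\Big)\Big\}dx.
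\end{align*}
By \eqref{weight}, $2w|\gq\eta|\le(p-1)\gamma r\eta+2wh$. Hence the expression in
braces is at least $\eta^2P-2\eta wh(s+\beta r/p)-\varepsilon v\eta^2$, where
\[
P=\Big(t-\frac{|p-2|}{2p}\beta r\Big)^2+(p-1)\Big(s-\frac\gamma2r\Big)^2
+\Lambda_pr^2.
\]
Since $\Lambda_p>0$, this quadratic form is positive definite, say
$P\ge2\delta(r^2+s^2+t^2)$. Young's inequality now yields
\begin{equation}\label{en-eps}
\delta\int_\Omega\big(|\gq\uu|^2+vw^2\big)w^{p-2}\eta^2dx
\le\re I_\varepsilon+M\int_\Omega h^2w^pdx
+\int_\Omega\varepsilon w^{p-2}v\eta^2dx.
\end{equation}
As $\varepsilon\to0$, we have $\varepsilon w^{p-2}\to0$, $w\to|\uu|$ and
$w^{p-2}\uu\to|\uu|^{p-2}\uu$ uniformly. Fatou's lemma gives \eqref{en}.

Next take $\eta=1$ and $h=0$. Since
$|\gq(w^{p-2}\uu)|\le(1+|p-2|)w^{p-2}|\gq\uu|$, an integration by parts and
\eqref{lower} bound $|I_\varepsilon|$ by a constant times the left-hand side of
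\eqref{en-eps}. Letting $\varepsilon\to0$ and enlarging $M$, we get \eqref{sect}.

By (F1), any $\uu\in W_p(\Omega)$ is the limit in $W^{2,p}$ of functions as above,
and we may assume that they and their gradients converge almost everywhere. The
functional $I(\cdot,\eta)$ is continuous on $W_p(\Omega)$, because
$\uu\mapsto|\uu|^{p-2}\uu$ is continuous from $L^p$ to $L^{p/(p-1)}$. So
\eqref{sect} passes to the limit, and so does \eqref{en} by Fatou's lemma. For
the last assertion, multiply $\uu$ by a test function equal to $1$ near the
supports of $\eta$ and $h$, and work in a large ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Steps 1 and 2 identify the domain, Steps 3 and 4 construct the resolvent, and
Step 5 gives consistency.

\smallskip
{\bf Step 1.} We show that for every compact set $K$ there is a compact set
$K'\supset K$ such that
\begin{equation}\label{local}
\|v\uu\|_{p,K}+\|\sqrt v\,\gq\uu\|_{p,K}
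\le C\big(\|\uu\|_{p,K'}+\|\A\uu\|_{p,K'}\big)
\end{equation}
for all $\uu$ of class $W^{2,p}$ near $K'$, with $C$ independent of $K$. After
multiplying $\uu$ by a test function equal to $1$ near $K'$, we may assume that
$\uu\in W^{2,p}_{\rm loc}(\Rd;\C^m)$.

Let $\zeta$ be a cut-off equal to $1$ on $K$, with support $S$. By Hypothesis
\ref{hyp}(iii), condition \eqref{weight} holds for
\[
\eta=\zeta^pv^{(p-1)/2},\qquad
h=\Big(p+\frac{(p-1)C_\gamma}{2c_0}\Big)(\zeta^2v)^{(p-1)/2}.
\]
The energy $E=E(\uu,\eta)$ is finite by \eqref{en}, and
$E\ge\|\zeta^2v\uu\|_p^p$. Thus \eqref{en} and H\"older's inequality give
\[
E\le C\int_S\big(|\A\uu|+|\uu|\big)|\zeta^2v\uu|^{p-1}dx
\le C\big(\|\A\uu\|_{p,S}+\|\uu\|_{p,S}\big)E^{1-1/p},
\]
whence
\begin{equation}\label{vu}
\|v\uu\|_{p,K}\le E^{1/p}\le C\big(\|\A\uu\|_{p,S}+\|\uu\|_{p,S}\big).
\end{equation}

If $p\le2$, the inequality $a^p\le a^2+1$ with $a=|\gq\uu|/(\sqrt v|\uu|)$ gives
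\[
v^{p/2}|\gq\uu|^p\le\big(|\gq\uu|^2+v|\uu|^2\big)|\uu|^{p-2}v^{p-1}
\]
where $\uu\ne0$. Since $\nabla\uu=0$ almost everywhere on $\{\uu=0\}$, we get
$\|\sqrt v\,\gq\uu\|_{p,K}^p\le E$, and \eqref{local} holds with $K'=S$.

If $p>2$, then \eqref{slow} follows from Hypotheses \ref{hyp}(iii), (iv) and
$v\ge c_0$. Let $g=\zeta\sqrt v\,|\gq\uu|$. By \eqref{lower},
$|\zeta\A_0\uu|\le|\A\uu|+c_1v|\uu|+\beta g$ on $S$. Lemma \ref{interp} and
Young's inequality therefore give
\[
\|\sqrt v\,\gq\uu\|_{p,K}\le\|g\|_p\le C\big(\|v\uu\|_{p,S}+\|\A\uu\|_{p,S}\big).
\]
Applying \eqref{vu} with $S$ in the role of $K$, we obtain \eqref{local}.

\smallskip
{\bf Step 2.} We prove that $D_p=D_{p,\max}$. If $\uu\in D_{p,\max}$, letting $K$
increase to $\Rd$ in \eqref{local} shows that $v\uu$ and $\sqrt v\,\gq\uu$ are in
$L^p$. By \eqref{lower}, so are $V\uu$, $\B\uu$ and hence $\A_0\uu$. Conversely,
let $\uu\in D_p$. The operator $\A_0-V$ satisfies Hypotheses \ref{hyp} with the
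same constants, so \eqref{local} holds for it too. This gives
$\sqrt v\,\gq\uu\in L^p$, and therefore $\B\uu$ and $\A\uu$ are in $L^p$.

\smallskip
{\bf Step 3.} We solve the Dirichlet problem in a ball $\Omega$. Let
$\phi=\arcsin(1/M)$, $\lambda\in\Sigma_\phi$ and $\uu\in W_p(\Omega)$. By
\eqref{sect}, $\re(\overline\lambda I(\uu,1))\ge0$. Hence
\begin{equation}\label{res}
|\lambda|\,\|\uu\|_{p,\Omega}^p
\le\big|\lambda\|\uu\|_{p,\Omega}^p+I(\uu,1)\big|
\le\|\lambda\uu-\A\uu\|_{p,\Omega}\|\uu\|_{p,\Omega}^{p-1}.
\end{equation}
In particular, $\lambda-\A:W_p(\Omega)\to L^p(\Omega;\C^m)$ is injective. As $B^i$
and $V$ are bounded on $\Omega$, Rellich's theorem shows that this map is a
compact perturbation of $-\A_0$, which is an isomorphism by (F1). By the Fredholm
alternative, it is bijective.

\smallskip
{\bf Step 4.} We pass to $\Rd$. Fix $\lambda\in\Sigma_\phi$ and
$\f\in L^p(\Rd;\C^m)$, and let $\uu_n\in W_p(\Omega_n)$ solve
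$\lambda\uu_n-\A\uu_n=\f$ in $\Omega_n=\{|x|<n\}$. By \eqref{res},
\[
\|\uu_n\|_{p,\Omega_n}\le|\lambda|^{-1}\|\f\|_p,\qquad
\|\A\uu_n\|_{p,\Omega_n}\le2\|\f\|_p.
\]
On each fixed ball, and for large $n$, the functions $\A_0\uu_n$ are then bounded
in $L^p$ by \eqref{local} and \eqref{lower}. By (F2), the same is true of $\uu_n$
in $W^{2,p}$. A diagonal subsequence converges weakly in $W^{2,p}$ of every ball
to a function $\uu$ with
\[
\lambda\uu-\A\uu=\f,\qquad\|\uu\|_p\le|\lambda|^{-1}\|\f\|_p.
\]
In particular, $\uu\in D_{p,\max}=D_p$.

For uniqueness, let $\uu\in D_p$ satisfy $\A\uu=\lambda\uu$. Then \eqref{en}, with
$\eta=\zeta_n$ and $h=|\gq\zeta_n|$, gives
\[
\re\lambda\int_{\Rd}\zeta_n^2|\uu|^pdx\le M\|\gq\zeta_n\|_\infty^2\|\uu\|_p^p.
\]
Letting $n\to\infty$, we find $\uu=0$.

Thus $\Sigma_\phi$ lies in the resolvent set of $\bm A_p$, and
$\|\lambda R(\lambda,\bm A_p)\|\le1$ there. Since $D_p$ contains
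$C_c^\infty(\Rd;\C^m)$, the generation statement follows from (F3).

\smallskip
{\bf Step 5.} Let the assumptions hold for $p$ and $q$, say with $p<q$. Take
$\lambda>0$ and $\f\in L^p\cap L^q$. As $W_q(\Omega_n)\subset W_p(\Omega_n)$, the
functions $\uu_n$ of Step 4 are the same for both exponents. Passing to the limit
along a common subsequence, we get
$R(\lambda,\bm A_p)\f=R(\lambda,\bm A_q)\f\in L^p\cap L^q$. By iteration, all
powers of the two resolvents agree on $L^p\cap L^q$. The formula in (F3) then
gives $\T_p(t)\f=\T_q(t)\f$.
\end{proof}

We close with an operator for which \eqref{cond} gives more than \eqref{old}.

\begin{example}
Let $A^1,\dots,A^d$ be real symmetric $m\times m$ matrices, not all zero, of
operator norm at most $2$ and with $\sum_iA^i\ge0$. Consider
\[
\A\uu=\Delta\uu+\sum_{i=1}^dx_iA^iD_i\uu-(1+|x|^2)\uu.
\]
Hypotheses \ref{hyp} hold with $v=1+|x|^2$, $\psi=e+|x|^2$, $\theta=0$, $\beta=2$
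and any $\gamma>0$. As $\gamma\to0$, $\Lambda_p$ tends to $1-(p-2)^2/p^2>0$. So
Theorem \ref{main} applies for every $p\in(1,\infty)$. In contrast, the admissible
constants $\kappa$ are bounded away from zero, so that $R_p\to\infty$ as $p\to1$
and \eqref{old} fails for $p$ close to $1$.
\end{example}

\end{document}
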